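\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\new}{\operatorname{new}}
\newcommand{\supp}{\operatorname{supp}}

\title{An Explicit Border Theorem for Matching,\\ to Any Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I characterize the realizable interim allocations of a matching problem with independent types, up to a factor arbitrarily close to one. For each fixed $\eps>0$ I construct, deterministically, a linear system of polynomial size which every realizable interim allocation satisfies, and whose solutions are realizable after scaling by $1-\eps$. An exact characterization of this kind is ruled out by the hardness theorem of \cite{gopalan2018}. Earlier explicit conditions lose a constant factor, and earlier descriptions of arbitrary accuracy are drawn at random.

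The system expresses realizability under an explicit correlated prior, built from $\mathrm{poly}(1/\eps)$ rounds of pairwise independent draws. When type probabilities have a bounded common denominator, the number of type profiles needed is polylogarithmic in the number of agents and independent of the number of items. As an application, a single explicit program gives a nearly optimal incentive compatible matching mechanism for any concave objective.
\end{abstract}

A designer who assigns items to privately informed agents has to decide what happens at every profile of types. When types are independent, however, an agent's incentives depend only on her \emph{interim allocation}, the probability that she receives each item given her own report. Type profiles are exponentially numerous and interim probabilities are few, so it is attractive to choose the latter directly. To do so one must know which interim allocations are \emph{realizable}, that is, induced by some feasible rule. For a single item this question was raised by \cite{maskin1984} and \cite{matthews1984} and settled by \cite{border1991,border2007}.

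Matching, in which there are many items and each agent can take at most one, has resisted a comparable treatment. \cite{gopalan2018} prove that deciding realizability is then $\#$P-hard, so that no tractable exact characterization exists unless the polynomial hierarchy collapses. \cite{valenzuela2022} responds by seeking conditions which are necessary, and which become sufficient when the interim allocation is scaled by some $\alpha<1$. That paper obtains $\alpha=\frac12$ for every prior. It asks whether $\alpha$ can be brought close to one, and leaves open how far independence of types can simplify the characterization when there are several items.

This paper shows that with independent types every $\alpha<1$ is attainable by an explicit system of polynomial size. Write $\cI(\pi)$ for the set of interim allocations realizable under a prior $\pi$, and let $\mu$ be the true, independent prior. I construct a prior $\nu$, with the same marginals and with polynomially many profiles in its support, such that
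\[
(1-\eps)\,\cI(\mu)\subseteq \cI(\nu)\qquad\text{and}\qquad (1-\eps)\,\cI(\nu)\subseteq \cI(\mu)
\]
(Theorem~\ref{thm:main}). Realizability under $\nu$ is a small linear program. The prior is simple to describe. Agents are called in $K=\mathrm{poly}(1/\eps)$ independent waves, and each keeps the type she receives when first called. Within a wave, calls and types are only pairwise independent, and are generated by two real numbers. Neither $K$ nor $\nu$ depends on the items or on the designer's objective. If type probabilities have a bounded common denominator, polylogarithmically many profiles suffice, and logarithmically many are necessary (Theorem~\ref{thm:polylog}).

Exact characterizations beyond one item cover polymatroid constraints \citep{alaei2012,che2013}, agents without capacity constraints \citep{cai2018}, and matching with two agents \citep{zheng2025}. For general matching with independent types, the best explicit factor I know of is $1-1/e$. It follows from the ex-ante supply constraints and the fair contention resolution rule of \cite{feige2006}. The closest result to mine is due to \cite{cai2012}, and the idea of replacing $\mu$ by a prior of small support is theirs. They draw the support at random. This works for arbitrary feasibility constraints and takes time polynomial in $1/\eps$, both of which are advantages over the present approach. But it gives a polytope that is close to $\cI(\mu)$ only with high probability, so its inequalities are not certified to be necessary or approximately sufficient. The contribution here is to remove sampling altogether. To my knowledge this is the first deterministic polynomial-time approximation scheme for interim realizability in matching. In a different direction, \cite{ahmadian2026} show that independence allows each agent's list of items to be shortened; they leave the prior unchanged.

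The proof replaces independent types by those of $\nu$ one wave at a time. Such arguments, with bounded independence inside blocks, are familiar from the theory of pseudorandomness \citep{ajtai1985,meka2013}. Pairwise independence on its own gives only constant-factor guarantees for matching \citep{caragiannis2021}, and can fail badly for general matroids \citep{dughmi2024}. The main work is to show that one wave changes the expected value of every assignment problem by much less than the fraction of agents it calls, however many agents and items there are.

\section{Model}

There is a set $I=\{1,\dots,|I|\}$ of at least two agents and a finite set $N$ of items. Agent $i$ has a type in a finite set $T_i$, drawn from a distribution $\mu_i$ with positive rational probabilities. Types are independent, so the prior on $T=\prod_iT_i$ is $\mu=\prod_i\mu_i$. Let $d=\sum_i|T_i|$, and let $\cT$ be the set of triples $(i,\tau,n)$ with $\tau\in T_i$ and $n\in N$.

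The ex-post polytope $P^{XP}$ consists of the non-negative $I\times N$ matrices whose row and column sums are at most one. By the Birkhoff--von Neumann theorem it is the convex hull of the matchings. An \emph{allocation} specifies $q(\cdot,\cdot,t)\in P^{XP}$ for each profile $t$. If $\pi$ is any prior with marginals $\mu_i$, the allocation induces under $\pi$ the \emph{interim allocation}
\begin{equation}\label{eq:interim}
Q(i,\tau,n)=\frac{1}{\mu_i(\tau)}\sum_{t:\,t_i=\tau}\pi(t)\,q(i,n,t).
\end{equation}
The polytope of all such $Q$ is $\cI(\pi)$. ``Realizable'' without qualification refers to $\cI(\mu)$.

\subsection{Preliminary observations}

For $\lambda:\cT\to\mathbb{R}$ define
\[
\langle\lambda,Q\rangle=\sum_{(i,\tau,n)\in\cT}\mu_i(\tau)\lambda(i,\tau,n)Q(i,\tau,n),
\qquad
F_\lambda(t)=\max_{x\in P^{XP}}\sum_{i,n}\lambda(i,t_i,n)\,x(i,n).
\]
The following is standard; see \cite{goeree2022} and \cite{valenzuela2022}.

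\begin{observation}\label{obs:support}
The maximum of $\langle\lambda,\cdot\rangle$ over $\cI(\pi)$ is $\E_\pi F_\lambda$. A function $Q\ge0$ belongs to $\cI(\pi)$ if and only if $\langle\lambda,Q\rangle\le\E_\pi F_\lambda$ for all $\lambda\ge0$.
\end{observation}

Indeed, the maximization separates across profiles, and the second claim follows from the separating hyperplane theorem. Negative weights can be ignored because replacing $\lambda$ by its positive part leaves $F_\lambda$ unchanged and does not lower $\langle\lambda,Q\rangle$. The task is therefore to find one prior of small support under which \emph{every} assignment problem has nearly the right expected value.

\subsection{Waves}

Fix $\eps\in(0,1)$ and set
\begin{equation}\label{eq:param}
\delta=\frac1{\lceil270/\eps\rceil},\qquad \ell=1+\lceil2\ln(1/\delta)\rceil,\qquad \rho=\frac{\delta^7}{\ell^3},\qquad K=\frac{\ell}{\rho}.
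\end{equation}
Thus $K$ is an integer of order $\eps^{-7}\log^4(2/\eps)$.

\begin{definition}
A \emph{wave} is a random set $S\subseteq I$ of \emph{called} agents, together with a random type $\theta_i\in T_i$ for each $i\in S$, such that for all $i\ne j$ and all types $\tau,\sigma$,
\begin{align}
\Pr(i\in S,\ \theta_i=\tau)&=\rho\,\mu_i(\tau),\tag{W1}\label{W1}\\
\Pr(i,j\in S,\ \theta_i=\tau,\ \theta_j=\sigma)&\le2\rho^2\mu_i(\tau)\mu_j(\sigma).\tag{W2}\label{W2}
\end{align}
\end{definition}

Nothing is assumed about the joint behavior of three or more agents.

\section{The geometry of local exchanges}\label{sec:geometry}

In this section and the next, $\lambda\ge0$ is fixed. A \emph{bidder} is a copy of an agent-type pair $(i,\tau)$; its weight for item $n$ is $w(b,n)=\lambda(i,\tau,n)$. A \emph{market} is a finite set of bidders, and may contain several copies belonging to the same agent. I write $+$ for disjoint union of markets and $-$ for removal. Let $F(R)$ be the largest weight of a matching between the market $R$ and $N$, and let $F(B\mid R)=F(R+B)-F(R)$.

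\subsection{The exchange graph}

Fix a market $R$ and an optimal matching $X$ for it. The \emph{exchange graph} has as vertices the bidders of $R$, any outside bidders under consideration, the items, and an extra vertex $o$. Its arcs, and their gains, are:
\begin{itemize}
\item $b\to n$, with gain $w(b,n)$, for every bidder $b$ and item $n$ with $(b,n)\notin X$;
\item $n\to b$, with gain $-w(b,n)$, for $(b,n)\in X$;
\item with gain zero: $b\to o$ for every bidder, $o\to b$ for every unmatched bidder of $R$, $n\to o$ for every unmatched item, and $o\to n$ for every matched item.
\end{itemize}
Arcs of the first kind are \emph{new edges}. No arc enters an outside bidder. Paths have no repeated vertices, and I call paths \emph{disjoint} if they share no vertex other than $o$. For a path $p$, let $\gain(p)$ be its total gain and $\new(p)$ the total weight of its new edges. The new edges of a disjoint family of paths form a matching.

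Let $a$ be an outside bidder or $o$, and let $b\in R\cup\{o\}$, not both equal to $o$. With the convention that adding or removing $o$ does nothing, put
\[
g(a,b)=F(R+a-b)-F(R).
\]
The next lemma is classical. It is the matching case of the exchange lemmas for valuated matroids \citep{murota1996}.

\begin{lemma}\label{lem:exchange}\hphantom{.}
\begin{enumerate}[i.]
\item Every cycle has non-positive gain. Hence every walk from $a$ to $b$ contains a path from $a$ to $b$ with at least the same gain.
\item Let $A$ be a set of outside bidders and $B\subseteq R$. There is a disjoint family of paths from $A\cup\{o\}$ to $B\cup\{o\}$, in which each member of $A\cup B$ is an end of exactly one path, whose total gain is at least $F(R+A-B)-F(R)$.
\item The largest gain of a walk from $a$ to $b$ is $g(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{apply} a path or cycle, delete from $X$ the edges of $X$ that it traverses, and insert its new edges. A matched bidder can be entered only along its edge in $X$, and a matched item can be left only along its edge in $X$. So applying a cycle gives a matching for $R$, and applying a path from $a$ to $b$ gives a matching for $R+a-b$. In both cases the weight changes by the gain. This proves (i) and the upper bound in (iii).

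For (ii), let $Y$ be optimal for $R+A-B$. The arcs corresponding to the symmetric difference of $X$ and $Y$ form vertex-disjoint paths and cycles of total gain $F(R+A-B)-F(R)$. Members of $A$ can only start paths, and members of $B$ can only end them. Any other first vertex is a bidder of $R$ unmatched in $X$ or an item matched in $X$, so $o$ can be placed before it. Any other last vertex is a bidder or an item unmatched in $X$, so $o$ can be placed after it. Add the arc $a\to o$ for each $a\in A$ not yet covered, and $o\to b$ for each $b\in B$ not yet covered; such a $b$ is unmatched in $X$. Finally discard all cycles, including those through $o$. By (i) this does not lower the total gain.

Applying (ii) to $a$ and $b$, and joining two paths at $o$ if necessary, gives a walk attaining the bound in (iii).
\end{proof}

For an outside bidder $a$ and $b\in R$, define their \emph{interaction} $h(a,b)=F(a\mid R-b)-F(a\mid R)$. Then
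\begin{equation}\label{eq:gh}
g(a,b)=g(a,o)+g(o,b)+h(a,b).
\end{equation}
Joining walks at $o$ shows that $h\ge0$. Since $R$ was arbitrary, this is the theorem of \cite{shapley1962} that bidders are substitutes. I will use the following consequences.

\begin{lemma}\label{lem:subs}\hphantom{.}
\begin{enumerate}[i.]
\item $F(B\mid R)$ is non-negative, and does not increase when $R$ grows.
\item $\sum_{b\in B}F(b\mid R+B-b)\le F(B\mid R)\le\sum_{b\in B}F(b\mid R)$.
\item If a random subset $R'$ of $R$ contains each bidder with probability at least $s$, then $\E F(R')\ge sF(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), add bidders one at a time and use $h\ge0$. For (iii), restrict $X$ to $R'$.
\end{proof}

\subsection{Combining moves}

Fix a set $Z$ of agents and a \emph{target} $b_i\in R\cup\{o\}$ for each $i\in Z$, with no bidder the target of two agents. A \emph{move} for $(i,\tau)$ is a path from an outside copy of $(i,\tau)$ to $b_i$. Given a wave, let $R'$ be the market obtained from $R$ by adding $(i,\theta_i)$ and removing $b_i$, for every $i\in S\cap Z$.

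The gains of moves add up, except where moves collide. Collisions can be repaired by deleting edges, as in contention resolution \citep{chekuri2014}, and the cost of doing so involves only pairs of agents.

\begin{lemma}\label{lem:combine}
For each $i\in Z$ and $\tau\in T_i$ let $p_{i\tau}$ be a random move. Suppose that for some $r>0$, $m$ and $W$,
\[
r\sum_{i,\tau}\mu_i(\tau)\Pr(v\in p_{i\tau})\le m\quad\text{for all }v\in R\cup N,
\qquad
r\sum_{i,\tau}\mu_i(\tau)\,\E\new(p_{i\tau})\le W.
\]
Then
\[
\E F(R')\ge F(R)+\rho\sum_{i,\tau}\mu_i(\tau)\,\E\gain(p_{i\tau})-4mW(\rho/r)^2 .
\]
\end{lemma}

\begin{proof}
Draw the moves independently of one another and of the wave, and select $p_{i\theta_i}$ for each $i\in S\cap Z$. Delete from $X$ every edge of $X$ traversed by a selected move. Insert each new edge of a selected move, unless one of its endpoints lies on another selected move; in that case call the edge \emph{discarded}.

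The result is a matching. An endpoint of an inserted edge lies on only one selected move, that move has only one new edge there, and it deletes the endpoint's edge in $X$ if there is one. Moreover, each removed bidder $b_i$ is left unmatched: its own move deletes its edge in $X$ and has no new edge at $b_i$, and any new edge of another move at $b_i$ is discarded. So we have a matching for $R'$, whose weight is at least $F(R)$ plus the selected gains minus the discarded weight.

By \eqref{W1} the selected gains have the expectation shown. An outside bidder lies only on its own move. So by \eqref{W2} the expected discarded weight is at most
\[
2\rho^2\sum_{i,\tau}\mu_i(\tau)\,\E\Bigg[\sum_{e\text{ new in }p_{i\tau}}w(e)\sum_{v\in e\cap(R\cup N)}\ \sum_{j\ne i,\,\sigma}\mu_j(\sigma)\Pr(v\in p_{j\sigma})\Bigg]
\le2\rho^2\cdot\frac Wr\cdot\frac{2m}r.\qedhere
\]
\end{proof}

\section{Exploiting independence: one wave at a time}\label{sec:wave}

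Lemma~\ref{lem:combine} is useful if $r$ is much larger than $\rho$. The way to obtain suitable moves is to imagine changing the market at the higher rate $r$, and to read off the moves from that larger change.

\subsection{Adding and replacing bidders}

First suppose that all targets are $o$, so that the wave only adds bidders.

\begin{lemma}\label{lem:add}
Let $L$ be a random market of bidders belonging to agents in $Z$, in which the expected number of copies of $(i,\tau)$ is at most $r\mu_i(\tau)$. If all targets are $o$, then
\[
\E F(R')-F(R)\ge\frac\rho r\,\E F(L\mid R)-4\Big(\frac\rho r\Big)^2\E F(R+L).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:exchange}(ii) gives disjoint paths from the members of $L$ to $o$, with total gain at least $F(L\mid R)$ and total new weight at most $F(R+L)$. Let $p_{i\tau}$ equal a given path with probability $1/(r\mu_i(\tau))$ times the expected number of copies of $(i,\tau)$ that use this path. Put the remaining probability on the single arc $(i,\tau)\to o$. Now apply Lemma~\ref{lem:combine} with $m=1$ and $W=\E F(R+L)$.
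\end{proof}

Next suppose that all targets are bidders, so that the wave replaces them. This is more delicate. An agent's new bidder often interacts strongly with her old one, for instance by taking over its item, and this effect is of first order in $\rho$.

From now on, $a_i$ denotes an outside bidder $(i,\tau)$ with $\tau\sim\mu_i$, drawn independently of everything else. For $r\in(0,1)$, let $G$ contain each member of $Z$ independently with probability $r$, and write $A_G=\{a_i:i\in G\}$ and $B_G=\{b_i:i\in G\}$. With $R$ fixed, define
\begin{align*}
\Delta&=\sum_{i\in Z}\E\,g(a_i,b_i),&
D^+&=\E\Big[\sum_{i\in G}F(a_i\mid R)-F(A_G\mid R)\Big],\\
H&=\sum_{i\ne j\in Z}\E\,h(a_i,b_j),&
D^-&=\E\Big[F(B_G\mid R-B_G)-\sum_{i\in G}F(b_i\mid R-b_i)\Big].
\end{align*}
Here $\Delta$ is the first-order effect of replacement. The other three quantities are non-negative, and measure interactions between different agents.

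\begin{lemma}\label{lem:replace}
If all targets are bidders, then
\[
-\frac\rho r\big(r^2H+D^++D^-\big)-36\Big(\frac\rho r\Big)^2\E F(R+A_G)\ \le\ \E F(R')-F(R)-\rho\Delta\ \le\ 2\rho^2H.
\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} Write $S'=S\cap Z$ and $a_i'=(i,\theta_i)$. Apply Lemma~\ref{lem:exchange}(ii) to the added and removed bidders. They are equally many, so the paths ending at $o$ can be paired with those starting at $o$. By Lemma~\ref{lem:exchange}(iii) there is thus a permutation $\varsigma$ of $S'$ with
\[
F(R')-F(R)\le\sum_{i\in S'}g(a'_i,b_{\varsigma(i)})\le\sum_{i\in S'}g(a'_i,b_i)+\sum_{i\ne j\in S'}h(a'_i,b_j).
\]
The second inequality uses \eqref{eq:gh} and $h\ge0$. Take expectations using \eqref{W1} and \eqref{W2}.

\emph{Lower bound.} For each realization of $G$ and $A_G$, Lemma~\ref{lem:exchange} provides three families of paths indexed by $i\in G$:
\begin{itemize}
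\item paths $p^*_i$ from $a_i$ to $b_i$ with gain $g(a_i,b_i)$;
\item disjoint paths $p^+_i$ from $a_i$ to $o$ with total gain at least $F(A_G\mid R)$;
\item disjoint paths $p^-_i$ from $o$ to $b_i$ with total gain at least $-F(B_G\mid R-B_G)$.
\end{itemize}
The shortfalls $e_i^+=g(a_i,o)-\gain(p_i^+)$ and $e_i^-=g(o,b_i)-\gain(p_i^-)$ are non-negative, and $\E\sum_{i\in G}e_i^\pm\le D^\pm$.

Say that $i$ and $j\ne i$ \emph{clash} if $p_i^*$ and $p_j^*$ are not disjoint. Exchanging the tails of the two paths at a common vertex gives walks from $a_i$ to $b_j$ and from $a_j$ to $b_i$. By Lemma~\ref{lem:exchange}(iii) and \eqref{eq:gh}, a clash therefore implies
\[
h(a_i,b_i)+h(a_j,b_j)\le h(a_i,b_j)+h(a_j,b_i).
\]
Summing over clashing pairs, and using $h\ge0$,
\begin{equation}\label{eq:clash}
\sum_{i\text{ in some clash}}h(a_i,b_i)\le\sum_{i\ne j\in G}h(a_i,b_j).
\end{equation}

If $i$ is in no clash, let $p_i=p_i^*$. Otherwise follow $p_i^+$ by $p_i^-$, and let $p_i$ be a path from $a_i$ to $b_i$ contained in this walk and of no smaller gain. In the second case \eqref{eq:gh} gives $\gain(p_i)\ge g(a_i,b_i)-h(a_i,b_i)-e_i^+-e_i^-$. Together with \eqref{eq:clash}, this yields
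\[
\E\sum_{i\in G}\gain(p_i)\ge r\Delta-r^2H-D^+-D^-.
\]
The $p_i$ are drawn from three disjoint families: the non-clashing $p_i^*$, the $p_i^+$, and the $p_i^-$. So each vertex other than $o$ lies on at most three of them, and $\sum_{i\in G}\new(p_i)\le3F(R+A_G)$. Let $p_{i\tau}$ have the distribution of $p_i$ conditional on $i\in G$ and $a_i=(i,\tau)$, an event of probability $r\mu_i(\tau)$. Lemma~\ref{lem:combine}, with $m=3$ and $W=3\,\E F(R+A_G)$, completes the proof.
\end{proof}

\subsection{Smoothing the market}

In a particular market the interaction terms can be large. But they all have a fixed sign, and are controlled by how fast marginal values change as the market is thinned or thickened. They are therefore small on average over slight perturbations of the market. Set
\[
\gamma=\delta^2,\qquad r=\delta^3/\ell,\qquad\text{so that}\qquad\rho\le r\le\gamma\le\tfrac14 .
\]

Consider a market $M$, a \emph{pool} $P\subseteq I$ of agents who have not yet been called, and a set $J$ with $P\subseteq J\subseteq I$. For $s\in[0,1]$ and $c\ge0$, construct a random market $R_{s,c}$ as follows, making all choices independently.
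\begin{enumerate}
\item For each $i\in P$, add to $M$ a bidder $b_i$ with type drawn from $\mu_i$.
\item Retain each bidder of the resulting market with probability $s$.
\item For each $i\in J$, add a Poisson number, with mean $c$, of further bidders with types drawn from $\mu_i$. Call these \emph{clones}.
\end{enumerate}
Put $\varphi(s,c)=\E F(R_{s,c})$, and define the potential
\[
\Phi(M,P,J)=\frac1{\gamma^2}\int_{1-\gamma}^1\int_0^\gamma\varphi(s,c)\,dc\,ds .
\]
A wave changes $(M,P)$ to $(M',P')$, where $M'=M+\{(i,\theta_i):i\in S\cap P\}$ and $P'=P\setminus S$.

\begin{lemma}\label{lem:potential}
For all $M$, $P$ and $J$,
\[
\big|\,\E\,\Phi(M',P',J)-\Phi(M,P,J)\big|\le\frac{264\,\delta}K\,\Phi(M,P,J).
\]
\end{lemma}

\begin{proof}
Fix $(s,c)$, write $R=R_{s,c}$, and let $Z$ be the set of $i\in P$ for which $b_i$ is retained. Use the same retention coins and the same clones before and after the wave. Then the market constructed from $(M',P')$ is exactly the market $R'$ of Lemma~\ref{lem:replace}, and the wave is independent of $R$. Apply that lemma conditionally on $R$ and $Z$. The bidders $a_i$ and $b_i$ are identically distributed and independent of everything else, so
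\[
\E\Delta=\sum_{i\in P}\E\Big[\mathbf 1_{i\in Z}\big(F(R-b_i+a_i)-F(R)\big)\Big]=0 .
\]
This is the step at which independence of the true types is essential. It remains to bound the error terms, averaged over $(s,c)\in[1-\gamma,1]\times[0,\gamma]$. I denote the average of an expectation by a bar.

Let $\varphi^*=\varphi(1,3\gamma)$. On the domain of integration, $R_{s,c}$ is obtained from $R_{1,3\gamma}$ by keeping each bidder with probability at least $c/(3\gamma)$. By Lemma~\ref{lem:subs}(iii),
\begin{equation}\label{eq:star}
\varphi^*\le6\,\Phi(M,P,J).
\end{equation}
Define
\[
\psi(s,c)=\sum_{i\in P}\E F(a_i\mid R_{s,c}),\qquad\chi(s,c)=\sum_{i\in P}\E F(a_i\mid R_{s,c}-b_i),
\]
where removing $b_i$ does nothing if it was not retained. Both are non-increasing in each argument, and $\psi\le\chi$. By Lemma~\ref{lem:subs}(ii), $s\chi(s,c)=\E\sum_{i\in Z}F(b_i\mid R-b_i)\le\varphi(s,c)$. Hence
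\begin{equation}\label{eq:psichi}
0\le\psi\le\chi\le2\varphi^*\qquad\text{on }[\tfrac12,1]\times[0,3\gamma].
\end{equation}

\emph{The term $H$.} Differentiating with respect to each retention probability in turn,
\[
-s\,\partial_s\psi(s,c)=\sum_{i\in P}\E\sum_{b\text{ retained in step 2}}h(a_i,b)\ \ge\ \E H .
\]
Integrating over $s$ and using \eqref{eq:psichi} gives $\overline H\le2\varphi^*/\gamma$.

\emph{The term $D^+$.} Let $C$ be an independent set of clones with mean $2r$ for each agent in $J$. Since $1-e^{-2r}\ge r$, given $R$ and $Z$ the market $A_G$ has the distribution of a subset of $C$. In particular $\E F(R+A_G)\le\varphi(s,c+2r)\le\varphi^*$. By Lemma~\ref{lem:subs},
\[
D^+\le r\sum_{i\in Z}\E\big[F(a_i\mid R)-F(a_i\mid R+A_{G\setminus i})\big]
\le r\sum_{i\in P}\E\big[F(a_i\mid R)-F(a_i\mid R+C)\big].
\]
Therefore $\E D^+\le r\,[\psi(s,c)-\psi(s,c+2r)]$. The integral of the bracket over $c\in[0,\gamma]$ telescopes to at most $2r\cdot2\varphi^*$, so $\overline{D^+}\le4r^2\varphi^*/\gamma$.

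\emph{The term $D^-$.} Obtain $\widetilde R$ from $R$ by deleting each bidder retained in step 2 independently with probability $r$, the deleted pool bidders being $B_G$. Then $\widetilde R$ is distributed as $R_{s(1-r),c}$. By Lemma~\ref{lem:subs},
\[
D^-\le\E\sum_{i\in G}\big[F(b_i\mid R-B_G)-F(b_i\mid R-b_i)\big]
\le r\sum_{i\in Z}\E\big[F(b_i\mid\widetilde R-b_i)-F(b_i\mid R-b_i)\big].
\]
The type and the retention coin of $b_i$ are independent of $R-b_i$ and $\widetilde R-b_i$. Hence
\[
\E D^-\le rs\,[\chi(s(1-r),c)-\chi(s,c)]\le r\,[\chi(s-r,c)-\chi(s,c)] .
\]
Telescoping in $s$ gives $\overline{D^-}\le2r^2\varphi^*/\gamma$.

Substitute these bounds into Lemma~\ref{lem:replace}. Since $\rho\le r$, the change in expected potential is at most
\[
\Big(\frac{8\rho r}\gamma+\frac{36\rho^2}{r^2}\Big)\varphi^*=\frac{44\,\delta}K\,\varphi^*
\]
in absolute value. The lemma follows from \eqref{eq:star}.
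\end{proof}

\section{Approximate characterization: matching}\label{sec:main}

\subsection{An explicit prior}

Take $K$ independent waves, and an independent \emph{final draw}, which may be any random type profile with marginals $\mu_i$. Give each agent the type she receives in the first wave that calls her, or her type in the final draw if no wave does. I call the distribution of the resulting profile a \emph{wave prior}. By \eqref{W1} its marginals are the $\mu_i$.

A concrete choice uses the pairwise independent variables of \cite{joffe1971}. For each agent, split $[0,\rho)$ into intervals of lengths $\rho\mu_i(\tau)$, one for each type. Draw $U$ and $V$ independently and uniformly from $[0,1)$, and let
\begin{equation}\label{eq:joffe}
\xi_i=U+iV\pmod 1 .
\end{equation}
Call agent $i$ if $\xi_i<\rho$, and give her the type whose interval contains $\xi_i$. Each $\xi_i$ is uniform and independent of $V$, and $\xi_j=\xi_i+(j-i)V\pmod1$. So the $\xi_i$ are pairwise independent, and this is a wave. For the final draw, give every agent the same uniformly drawn quantile of her type distribution. Let $\nu$ be the resulting wave prior.

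\subsection{A characterization to any accuracy}

\begin{theorem}\label{thm:main}
If $Q$ is realizable then it satisfies
\begin{equation}\tag{B$_\eps$}\label{eq:B}
(1-\eps)\sum_{(i,\tau,n)\in\cT}\mu_i(\tau)\lambda(i,\tau,n)Q(i,\tau,n)\le\sum_{t\in\supp\nu}\nu(t)F_\lambda(t)\qquad\text{for all }\lambda\ge0 .
\end{equation}
Conversely, if $Q\ge0$ satisfies \eqref{eq:B} then $(1-\eps)^2Q$ is realizable. Moreover:
\begin{enumerate}[i.]
\item The prior $\nu$ has $d^{O(K)}$ profiles in its support, where $K=O(\eps^{-7}\log^4(2/\eps))$. For fixed $\eps$ it can be computed exactly in deterministic polynomial time.
\item For $Q\ge0$, condition \eqref{eq:B} is equivalent to $(1-\eps)Q\in\cI(\nu)$. It is therefore described by a linear system with $|I||N||\supp\nu|$ auxiliary variables and $O(|I||N||\supp\nu|+d|N|)$ constraints.
\end{enumerate}
\end{theorem}

The substance of the theorem is the following statement, which holds whichever waves are used.

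\begin{proposition}\label{prop:value}
For every wave prior $\pi$ and every $\lambda\ge0$,
\[
(1-\eps)\,\E_\mu F_\lambda\le\E_\pi F_\lambda\qquad\text{and}\qquad(1-\eps)\,\E_\pi F_\lambda\le\E_\mu F_\lambda .
\]
\end{proposition}

\subsubsection{Discussion of Theorem~\ref{thm:main}}

Border's inequalities are useful because their right-hand sides can be evaluated and a violated inequality can be found. Condition \eqref{eq:B} has both properties. Given $Q$, one linear program either certifies that $(1-\eps)^2Q$ is realizable or produces weights $\lambda$ certifying that $Q$ is not. The guarantee is multiplicative in every coordinate, and does not deteriorate when some types are very rare. Scaling by a common factor preserves incentive compatibility, which an additive approximation need not do.

The result also has clear limits. Some loss is unavoidable, by \cite{gopalan2018}, but I do not know whether a deterministic construction can be polynomial in $1/\eps$ as well. The exponent obtained here is far too large for numerical use. The inequalities involve general weights, in place of Border's sets of types. Finally, the proof uses unit demand, and does not cover agents who can take several items.

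\subsubsection{Theorem~\ref{thm:main} proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
Let $M_k$ be the market of agents called in the first $k$ waves, each with her first type, and let $P_k$ be the set of remaining agents. Write
\[
f_k=\E F(M_k),\qquad f^*=\E_\mu F_\lambda,\qquad k_0=\delta/\rho .
\]
Note that $k_0$ is an integer less than $K$. Let $L$ be the market consisting of
\begin{itemize}
\item one independently drawn bidder for each agent in $P_K$;
\item independent clones, with mean $\gamma$ for each agent in $P_{k_0}$;
\item the bidders given by the final draw to the agents in $P_K$.
\end{itemize}
Put $u=\E F(M_K+L)$. Then $f_K\le\E_\pi F_\lambda\le u$.

\emph{Step 1: the extra bidders contribute little.} Fix $k<k_0$ and condition on the first $k$ waves. Every bidder of $L$ belongs to an agent in $P_k$. Such an agent lies in $P_K$ with conditional probability
\[
(1-\rho)^{K-k}\le e^{-(\ell-\delta)}\le\gamma .
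\]
So the conditional expected number of copies of $(i,\tau)$ in $L$ is at most $3\gamma\mu_i(\tau)$. Apply Lemma~\ref{lem:add} to wave $k+1$, with $R=M_k$, $Z=P_k$, rate $3\gamma$, and the conditional distribution of $L$. The lemma uses only this distribution, so it does not matter that $L$ depends on the wave. Since $M_k\subseteq M_K$, we have $F(L\mid M_k)\ge F(L\mid M_K)$ and $F(M_k+L)\le F(M_K+L)$. Taking expectations,
\[
f_{k+1}-f_k\ge\frac\rho{3\gamma}\Big(u-f_K-\frac{4\rho}{3\gamma}u\Big)\ge\frac\rho{3\gamma}\big((1-\delta)u-f_K\big).
\]
Sum over $k<k_0$, using $f_K\ge f_{k_0}$ and $k_0\rho/(3\gamma)=1/(3\delta)$. This gives $(1+3\delta)f_K\ge(1-\delta)u$, and hence
\begin{equation}\label{eq:step1}
f_K\ge(1-4\delta)\,u .
\end{equation}

\emph{Step 2: the wave prior is not much worse.} Each agent lies in $P_{k_0}$ with probability $(1-\rho)^{k_0}\ge1-\delta$. The types drawn for the pool in the definition of $\Phi$ are independent of the waves. So Lemma~\ref{lem:subs}(iii) gives
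\[
\E\,\Phi(M_{k_0},P_{k_0},P_{k_0})\ge(1-\gamma)(1-\delta)f^*.
\]
Apply Lemma~\ref{lem:potential} to each of the waves $k_0+1,\dots,K$, conditionally on the earlier ones, keeping $J=P_{k_0}$. The markets appearing in $\Phi(M_K,P_K,P_{k_0})$ can be realized as subsets of $M_K+L$. Therefore
\[
u\ge\E\,\Phi(M_K,P_K,P_{k_0})\ge(1-264\delta)(1-\gamma)(1-\delta)f^*.
\]
With \eqref{eq:step1}, this gives $\E_\pi F_\lambda\ge f_K\ge(1-270\delta)f^*\ge(1-\eps)f^*$.

\emph{Step 3: the wave prior is not much better.} Let $B=\{b_i:i\in I\}$ be a market drawn from $\mu$. By Lemma~\ref{lem:subs}, adding clones with mean $\gamma$ per agent raises its expected value by at most
\[
\gamma\sum_i\E F(a_i\mid B)\le\gamma\sum_i\E F(b_i\mid B-b_i)\le\gamma f^*.
\]
Thus $\Phi(\varnothing,I,I)\le(1+\gamma)f^*$. Apply Lemma~\ref{lem:potential} to all $K$ waves, now with $J=I$, and use Lemma~\ref{lem:subs}(iii) at the end:
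\[
(1-\gamma)f_K\le\E\,\Phi(M_K,P_K,I)\le\Big(1+\frac{264\delta}K\Big)^K(1+\gamma)f^*.
\]
With \eqref{eq:step1}, this gives $f^*\ge(1-264\delta)(1-\gamma)^2(1-4\delta)u\ge(1-\eps)\,\E_\pi F_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Observation~\ref{obs:support} and Proposition~\ref{prop:value} give
\begin{equation}\label{eq:sandwich}
(1-\eps)\,\cI(\mu)\subseteq\cI(\nu)\qquad\text{and}\qquad(1-\eps)\,\cI(\nu)\subseteq\cI(\mu).
\end{equation}
By the same observation, \eqref{eq:B} says that $(1-\eps)Q\in\cI(\nu)$. This proves necessity and the converse. The linear system in (ii) consists of \eqref{eq:interim} for $\nu$ and $(1-\eps)Q$, together with $q(\cdot,\cdot,t)\in P^{XP}$ for $t\in\supp\nu$.

For (i), the outcome of the wave \eqref{eq:joffe} changes only when $(U,V)$ crosses a line $U+iV=z+\beta$, where $z\in\{0,\dots,i\}$ and $\beta$ is an endpoint of one of $i$'s intervals. There are $O(d^2)$ such lines. They cut the unit square into $O(d^4)$ rational polygons, whose areas are computable in polynomial time. The final draw has at most $d$ outcomes. Enumerating the outcomes of the $K$ waves and the final draw yields $\nu$.
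\end{proof}

\subsection{Tightening the bound}

Condition \eqref{W2} has a factor of two to spare. This slack can be used to shrink the support drastically when no type is very rare.

\begin{theorem}\label{thm:polylog}
Suppose that every $\mu_i(\tau)$ is a multiple of $1/\kappa$, for an integer $\kappa\ge2$. Then Theorem~\ref{thm:main} holds with an explicit prior supported on
\[
\big(\kappa\log_2|I|/\eps\big)^{O(K)}
\]
profiles. On the other hand, if $\eps<1/3$ and every agent has two equally likely types, then any prior with these marginals that satisfies \eqref{eq:sandwich} has at least $\log_2|I|$ profiles in its support.
\end{theorem}

\begin{proof}
Choose a prime $z$ uniformly from the first $(\kappa/\rho)\lceil\log_2|I|\rceil$ primes, and replace $i$ by $i\bmod z$ in \eqref{eq:joffe}. Condition \eqref{W1} is unaffected. For $i\ne j$, the number $|i-j|$ has at most $\log_2|I|$ prime divisors, so the two agents have the same residue with probability at most $\rho/\kappa$. When their residues differ, $\xi_i$ and $\xi_j$ are independent. The probability in \eqref{W2} is thus at most
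\[
\rho^2\mu_i(\tau)\mu_j(\sigma)+\frac\rho\kappa\,\rho\mu_i(\tau)\le2\rho^2\mu_i(\tau)\mu_j(\sigma),
\]
and Proposition~\ref{prop:value} applies. All interval endpoints are multiples of $\rho/\kappa$, so for each $z$ there are at most $z^2(\kappa+1)$ distinct lines. The number of primes used, and their size, are polynomial in $\kappa\log_2|I|/\eps$. Hence so is the number of outcomes of a wave. The final draw has at most $\kappa$ outcomes.

For the second claim, label each agent's types $0$ and $1$. With fewer than $\log_2|I|$ profiles, some two agents have equal types throughout the support. Give weight one to assigning a particular item to either of them when her type is $1$, and weight zero to everything else. The expected value is $1/2$ under the proposed prior and $3/4$ under $\mu$, contradicting \eqref{eq:sandwich}.
\end{proof}

For fixed $\kappa$ and $\eps$, the whole linear system then has size $|I||N|\,(\log|I|)^{O(1)}$. This is nearly linear in the number of interim probabilities.

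\section{Matching applications}

\subsection{Optimal mechanisms}

Let $y_i(\tau)$ be the interim payment of agent $i$ with type $\tau$, and let $\mathcal C$ be a set of pairs $(Q,y)$ defined by homogeneous linear inequalities. Bayesian incentive compatibility, in either its cardinal or its stochastic dominance form, is a constraint of this kind. So are interim individual rationality, ex-ante budget balance, and the absence of transfers. These constraints refer to the true prior; $\nu$ is used only to describe feasibility. The designer has a concave objective $\mathcal V$ with $\mathcal V(0,0)=0$.

\begin{corollary}\label{cor:design}
Let $(Q^*,y^*)$ maximize $\mathcal V$ over the pairs in $\mathcal C$ with $Q\in(1-\eps)\,\cI(\nu)$. Then $Q^*$ is realizable, and
\[
\mathcal V(Q^*,y^*)\ge(1-\eps)^2\,\mathcal V(Q,y)\qquad\text{for all }(Q,y)\in\mathcal C\text{ with }Q\in\cI(\mu).
\]
\end{corollary}

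\begin{proof}
By \eqref{eq:sandwich}, $Q^*$ is realizable and $(1-\eps)^2(Q,y)$ is feasible for the program. By concavity, the latter pair has value at least $(1-\eps)^2\mathcal V(Q,y)$.
\end{proof}

For utilitarian welfare and for revenue, the program is linear and of polynomial size. The same holds for the rank-dependent and max-min objectives that \cite{valenzuela2022} uses to express concerns for equity and model uncertainty, provided they are given in piecewise linear form. In each case the second-best value is approximated deterministically to any accuracy, and the incentive constraints hold exactly. Appendix~\ref{app:run} explains how to run the corresponding mechanism.

\subsection{Capacities, two-sided types, and common shocks}

Proposition~\ref{prop:value} holds for all items and weights at once. This gives three extensions.

\medskip\noindent\textit{School choice.} Suppose that item $n$ can be given to several agents, up to a quota. The value of the assignment problem is unchanged when each item is split into identical seats. So \eqref{eq:sandwich} holds with the same $\nu$, and with the quotas as the column bounds in $P^{XP}$.

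\medskip\noindent\textit{Private information on both sides.} Suppose that items also have independent types, and that the weight of a match depends on the types of both partners. Apply Proposition~\ref{prop:value} to the agents, conditionally on the items' types. Then apply it to the items, conditionally on the agents' types. The product of the two wave priors preserves every expected assignment value within a factor $(1-\eps)^2$ in both directions. The support function of the set of interim allocations for the two sides is such an expected value in every direction. Hence \eqref{eq:sandwich} holds for this set with $(1-\eps)^2$ in place of $1-\eps$.

\medskip\noindent\textit{Common shocks.} Suppose that types are independent conditionally on a shock with finitely many values. Build a wave prior for each value and take the corresponding mixture. Since $\E_\pi F_\lambda$ is linear in $\pi$, \eqref{eq:sandwich} continues to hold.

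\appendix
\section{Running the mechanism}\label{app:run}

The program in Corollary~\ref{cor:design} returns an interim allocation. For completeness I show how to implement it exactly, at the cost of a further factor $1-\eps$. The ingredients are known: the decomposition into virtual welfare maximizers of \cite{cai2012}, the approachability argument of \cite{blackwell1956}, and the use of Bernoulli factories in mechanism design \citep{dughmi2021}. I rely on the following theorem of \cite{huber2016}. Given $C>1$, $\beta>0$, and independent coins of unknown bias $x$ with $Cx\le1-\beta$, one can generate a coin of bias exactly $Cx$ using at most $9.5\,C/\beta$ flips in expectation.

\begin{proposition}
Given a realizable $Q$, there is a randomized procedure which always outputs a matching and whose interim allocation is exactly $(1-\eps)Q$. The expected number of assignment problems it solves is polynomial in $d$, $|N|$ and $1/\eps$.
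\end{proposition}

\begin{proof}
Let $\beta=\eps/(8|I||N|)$ and $m=\lceil|\cT|/\beta^2\rceil$, and start with $\zeta^1=0\in\mathbb R^{\cT}$. In round $k\le m$, let $q^k$ select a maximum-weight matching for the weights $\zeta^k(i,\tau,n)/\mu_i(\tau)$, and let $Q^k$ be its interim allocation. Since $Q$ is realizable, $\zeta^k\cdot Q^k\ge\zeta^k\cdot Q$. Simulate the other agents once for each $(i,\tau)$ to obtain an unbiased estimate $\hat Q^k\in\{0,1\}^{\cT}$ of $Q^k$, and set $\zeta^{k+1}=(\zeta^k+Q-\hat Q^k)_+$. Then
\[
\E\|\zeta^{k+1}\|^2\le\E\|\zeta^k\|^2+|\cT|\qquad\text{and}\qquad\zeta^{m+1}\ge\sum_{k\le m}(Q-\hat Q^k).
\]
It follows that $\E\frac1m\sum_kQ^k\ge Q-\beta$ in every coordinate.

Define a tentative assignment as follows. With probability $\eps/2$, match a single uniformly chosen agent-item pair. Otherwise run the rounds above, and apply $q^k$ to the reported profile for a uniformly chosen $k$. The tentative interim allocation satisfies $\widetilde Q\ge(1-\eps)Q+3\beta$.

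It remains to confirm a tentative match $e=(i,\tau,n)$ with probability $(1-\eps)Q(e)/\widetilde Q(e)$. Let $c=(1-\eps)Q(e)+\beta$, so that $\beta\le c\le\widetilde Q(e)-2\beta$. Independent simulations of the tentative assignment supply coins of bias $1-\widetilde Q(e)$. Huber's theorem, with $C=1/(1-c)\le1/\beta$, turns them into coins of bias $(1-\widetilde Q(e))/(1-c)\le1-\beta$. Flip $j\ge0$ of the latter, where $j$ is chosen with probability $c(1-c)^j$ and so has mean at most $1/\beta$. They all land heads with probability
\[
\sum_{j\ge0}c\,(1-\widetilde Q(e))^j=c/\widetilde Q(e).
\]
In that event, confirm the match with probability $(1-\eps)Q(e)/c$.
\end{proof}

\end{document}
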